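# The Khovanov spectrum from a commutative cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lipshitz and Sarkar that Khovanov homology is the cohomology of a spectrum whose stable homotopy type is a link invariant. The spectrum is the iterated mapping cone of an explicit, strictly commutative cube, whose maps restrict a Euclidean simplex to a face. Coherence of the ladybug matching follows from the Seifert form of a genus one surface. Invariance under the third Reidemeister move comes from the map $(t_1,t_2,t_3)\mapsto(\max(t_1,t_3),t_2)$.

## 1. Introduction

We prove the main theorem of [LS], using a new definition of the spectrum.

**Theorem.** *To each oriented link diagram $L$ is associated an explicit spectrum $\mathcal X(L)=\bigvee_j\mathcal X^j(L)$ with the following properties.*

1. *$\mathcal X^j(L)$ is equivalent to a finite CW spectrum whose cellular cochain complex is the Khovanov complex in quantum grading $j$. In particular, $\widetilde H^i(\mathcal X^j(L))=Kh^{i,j}(L)$.*
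2. *The stable homotopy type of $\mathcal X^j(L)$ depends only on the isotopy class of the oriented link, and on none of the choices in the construction.*

### Previous proofs

The original proof [LS] uses framed flow categories, manifolds with corners and obstruction theory. It checks coherence of the "ladybug matching" by a case analysis of three-arc configurations.

Hu, Kriz and Kriz [HKK] instead construct a 2-functor on embedded cobordisms and apply the Elmendorf–Mandell infinite loop space machine. They then refine the chain-level invariance proof in that setting.

The simplest construction I know of is due to Lawson, Lipshitz and Sarkar [LLS1, LLS2]. It starts from a 2-functor from the cube to the Burnside category. This is realized as the homotopy colimit either of an inductively chosen homotopy coherent diagram of box maps, or of a diagram on a larger category, the thickened cube.

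For the third Reidemeister move, [LS] uses a six-crossing tangle, its 64 resolutions and a table of 46 cancellations. Later treatments such as [LLS3, SSS] reuse that argument.

### What is new

- **Realization (§2).** A closed formula gives a strictly commutative diagram on the cube itself. No higher homotopies are chosen, and no 2-category or rectification is needed.
- **Coherence (§3).** One argument with a quadratic form treats faces of all dimensions. No three-arc configurations are listed.
- **The third move (§4).** After one cancellation, each side of the ordinary three-crossing move maps to the same spectrum by an explicit equivalence.

Sections 2–4 contain the whole proof. They use the definition of the Khovanov complex, Reidemeister's theorem and textbook topology. Section 5 shows in addition that $\mathcal X^j(L)$ is equivalent to the spectrum of [LS]. Only that comparison uses earlier results about Khovanov spectra.

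Several ideas are borrowed. The ladybug matching is from [LS]. Studying it through the homology of genus one cobordisms is an idea of [HKK]. The cancellations in §4, and the five-term complex behind the third move, go back to Khovanov [Kh] and Bar-Natan [BN]. Our treatment of the first two moves follows [LS]. Carrying a frame as a parameter is standard for orthogonal spectra [MMSS]. Lemma 3 amounts to the factorization property of a higher-rank graph [KP].

**Conventions.** A spectrum is a sequence of pointed spaces $E_N$ with maps $E_N\wedge S^1\to E_{N+1}$. An equivalence is a map inducing isomorphisms on stable homotopy groups. The sphere spectrum $\mathbb S$ has spaces $S^N=\mathbb R^N\cup\{\infty\}$.

## 2. From cubes of finite sets to spectra

### Cubes and nestings

A *cube* $K$ on a finite set $C$ consists of the following data.

- A finite set of *generators*, each lying over a subset $u\subset C$.
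- A relation $x\to y$, whose instances are called *arrows*. If $x$ lies over $u$, then $y$ must lie over $u\setminus c$ for some $c\in u$. We call this a *$c$-arrow*.
- An involution on two-step paths, the *swap*, which preserves the ends and reverses the order.

Here a *path* is a sequence of consecutive arrows, and its *order* is the corresponding sequence of elements of $C$.

Order $C$ arbitrarily. The chain complex $\mathrm{Ch}(K)$ is free on the generators. A generator $x$ over $u$ has degree $|u|$, and
$$\partial x=\sum_{c\in u}(-1)^{\#\{d\in u\,:\,d<c\}}\sum_{c\text{-arrows }x\to y}y .$$

A *nesting* of $K$ assigns a nonempty finite set $\Omega_x$ to each generator and an injection $a^*:\Omega_y\to\Omega_x$ to each arrow $a:x\to y$, subject to two conditions.

- **(N1)** For each $x$ and $c$, the injections of distinct $c$-arrows out of $x$ have disjoint images.
- **(N2)** If the swap exchanges the paths $ab$ and $a'b'$, then $a^*b^*=a'^*b'^*$.

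### A sphere for each finite set

Let $\Omega$ be a nonempty finite set and let $\varepsilon>0$. Let $V_N(\Omega)$ be the Stiefel manifold of orthonormal families $f=(f_\omega)_{\omega\in\Omega}$ in $\mathbb R^N$. Write $\Delta_f$ for the simplex with vertices $f_\omega$. Put
$$T'(\Omega)_N=V_N(\Omega)_+\wedge S^N,\qquad T(\Omega)_N=\{(f,p)\in V_N(\Omega)\times\mathbb R^N:\operatorname{dist}(p,\Delta_f)<\varepsilon\}^+ .$$
The superscript $+$ denotes one-point compactification. Thus $T(\Omega)_N$ is the quotient of $T'(\Omega)_N$ in which $(f,p)$ becomes the basepoint when $\operatorname{dist}(p,\Delta_f)\ge\varepsilon$.

The maps $((f,p),s)\mapsto(f,(p,s))$ make both sequences into spectra. An injection $\iota:\Omega'\to\Omega$ induces the *restriction* $(f,p)\mapsto(f\circ\iota,p)$ on $T'$. It descends to $T$, because $\Delta_{f\circ\iota}\subset\Delta_f$.

**Lemma 1.** *The maps $\mathbb S\leftarrow T'(\Omega)\to T(\Omega)$, given by forgetting $f$ and by passing to the quotient, are equivalences. Under them, every restriction corresponds to the identity of $\mathbb S$.*

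*Proof.* The manifold $V_N(\Omega)$ is $(N-|\Omega|-1)$-connected. So for large $N$ the first map is $(2N-|\Omega|)$-connected at level $N$, and it is an equivalence.

The $\varepsilon$-neighbourhood of $\Delta_f$ is bounded, open and convex. Let $g=g(f,p)$ be its Minkowski gauge about the barycentre $b$ of $\Delta_f$, so that the neighbourhood is $\{g<1\}$. For $0\le s\le1$, define a self-map of $T'(\Omega)_N$ by
$$h_s(f,p)=\Big(f,\ b+\frac{p-b}{1-sg}\Big)\quad\text{if }sg<1,$$
and by the basepoint otherwise. Then $h_0$ is the identity, and $h_1$ is the quotient map followed by a homeomorphism $T(\Omega)_N\cong T'(\Omega)_N$. So the quotient map is a homotopy equivalence at each level.

The last assertion holds because restriction does not change $p$. ∎

### The realization

Let $K$ be a cube with a nesting. Choose $\varepsilon>0$ with $\varepsilon^2|\Omega_x|\le1$ for all $x$, and put
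$$X(u)=\bigvee_{x\text{ over }u}T(\Omega_x).$$
We write its points as $(x,f,p)$. For $c\in u$, define $d_c:X(u)\to X(u\setminus c)$ by
$$d_c(x,f,p)=(y,\ f\circ a^*,\ p),$$
where $a:x\to y$ is the $c$-arrow for which $p$ is within $\varepsilon$ of the face $\Delta_{f\circ a^*}$. If there is no such arrow, the image is the basepoint.

There is at most one such arrow. Indeed, by (N1) the faces in question are disjoint. Disjoint faces with $k$ and $l$ vertices are at distance
$$\sqrt{1/k+1/l}\ \ge\ 2/\sqrt{k+l}\ \ge\ 2\varepsilon .$$
The map $d_c$ is continuous, because it is a product of restriction maps which happens to land in the wedge. By (N2), $d_cd_{c'}=d_{c'}d_c$. So $X$ is a strictly commutative cubical diagram of spectra.

Let $|K|$ be its iterated mapping cone. Explicitly, a point of $|K|$ is a pair $(t,\xi)$ with $t\in[0,1]^u$ and $\xi\in X(u)$ for some $u$. It is the basepoint if $\xi$ is the basepoint or some $t_c=1$. If $t_c=0$, it is identified with $(t|_{u\setminus c},d_c\xi)$.

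**Lemma 2.**

(a) *$|K|$ is equivalent to a finite CW spectrum with cellular chain complex $\mathrm{Ch}(K)$.*

(b) *Up to equivalence, $|K|$ is independent of $\varepsilon$ and of the nesting.*

(c) *Suppose the generators are partitioned into $K'$ and $K''$, with no arrow from $K'$ to $K''$. Then both parts are cubes with nestings. If either part has acyclic chain complex, then $|K|$ is equivalent to the realization of the other.*

*Proof.* (a) Filter $|K|$ by $|u|$. The inclusions are levelwise cofibrations, and the $k$-th quotient is $\bigvee_{|u|=k}S^k\wedge X(u)$. By Lemma 1, this is equivalent to a wedge of $k$-spheres, one for each generator of degree $k$. Induction on $k$ gives the CW model.

The cellular boundary is the signed sum of the maps $d_c$ on the faces $t_c=0$. By Lemma 1, each arrow contributes degree one to $d_c$. Orienting each interval from $1$ to $0$ gives the signs in $\mathrm{Ch}(K)$.

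By Whitehead's theorem, it follows that a filtration-preserving map of realizations is an equivalence whenever it induces a quasi-isomorphism of these complexes.

(b) Decreasing $\varepsilon$ gives a quotient map of cubical diagrams. If $\Omega$ and $\Omega'$ are nestings, so is $\Omega_x\sqcup\Omega'_x$. For small $\varepsilon$, restriction maps its diagram to those of $\Omega$ and $\Omega'$. By Lemma 1, all these maps induce the identity of $\mathrm{Ch}(K)$.

(c) A path with both ends in one part lies in that part, so the swap and the nesting restrict. Now apply (a) to the cofibre sequence $|K'|\to|K|\to|K''|$. ∎

## 3. The Khovanov cube

Let $L\subset S^2$ be an oriented diagram with set of crossings $C$, of which $n_+$ are positive and $n_-$ negative. For $u\subset C$, let $L_u$ be the resolution with the 1-smoothing at the crossings in $u$ and the 0-smoothing elsewhere.

A generator of $K(L)$ over $u$ is a labelling of the circles of $L_u$ by $+$ and $-$. Khovanov's map from $L_{u\setminus c}$ to $L_u$ keeps the labels of the circles away from $c$. On the others it is
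$$\text{merge:}\quad(+,+)\mapsto +,\qquad(+,-),\,(-,+)\mapsto -,\qquad(-,-)\mapsto0;$$
$$\text{split:}\quad +\mapsto(+,-)+(-,+),\qquad -\mapsto(-,-).$$
These maps commute around squares [Kh]. Write $x\to y$ if $x$ occurs in the image of $y$. With these arrows, $\mathrm{Ch}(K(L))$ is dual to the Khovanov complex, up to a shift by $n_-$. Arrows preserve the quantum grading
$$j=n_+-2n_-+|u|+\#\{\text{circles labelled }+\}-\#\{\text{circles labelled }-\}.$$

It remains to define the swap and find a nesting.

### The graph of a path

Consider a path from a generator over $u$ to one over $v$. Stacking its resolutions gives a cobordism in $S^2\times[0,1]$, with $L_v$ at the bottom, $L_u$ at the top, and one saddle for each arrow.

Collapse each component of each level set to a point. This gives a graph with a trivalent vertex for each saddle and a leaf for each boundary circle. Direct an edge upwards if its circle is labelled $-$, and downwards if it is labelled $+$. The merge and split rules say exactly that *each trivalent vertex has one incoming edge*. It follows that:

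> **(G)** Each component of the graph has at most one cycle, and that cycle is directed. The paths with the same ends and the same order as the given one are exactly those obtained by reversing some of the cycles.

Indeed, all in-degrees are at most one. So a component has no more edges than vertices, and every cycle is directed. Reversing a directed cycle preserves in-degrees. Conversely, two orientations with the same in-degrees differ on a union of cycles.

### The swap

Fix generators two steps apart. Since Khovanov's maps commute, they are joined by equally many paths in each of the two orders. If this number is at most one, the swap is forced.

Otherwise, by (G), the number is two, and a circle of the lower resolution splits and merges again. The ends of the two surgery arcs then alternate around this circle, so the arcs lie on opposite sides of it. This is a *ladybug*. Up to an orientation-preserving diffeomorphism of $S^2$, it is the unit circle together with its horizontal diameter and the vertical arc through $\infty$.

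The ends of the arcs cut the circle into four quarters. Walking along either arc to either end and turning right leads into the northwest or the southeast quarter. Surgery on either arc puts these two quarters on different circles. The middle generators of the two paths in each order label them $(+,-)$ and $(-,+)$.

Define the swap to *match the paths whose middle generators agree on these two quarters*. This is the ladybug matching of [LS]. It is local in the following sense.

> **(L)** To tell whether two ladybug paths are matched, it suffices to compare their middle labels on one right-turn strand, next to either one of the two crossings.

### Coherence

Call two paths *equivalent* if they are related by a sequence of swaps of consecutive arrows. Swaps can put a path into any order.

**Lemma 3.** *Equivalent paths with the same order are equal.*

*Proof.* The saddles lie over disjoint discs in $S^2$, so their heights can be varied independently, within a convex set. This identifies the cobordisms for all orders, canonically up to isotopy, with one surface in $S^2\times[0,1]\subset\mathbb R^3$.

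A component of this surface is assembled from pairs of pants and annuli along its graph. So the graph has a cycle exactly when the component has genus one. Fix such a component $S$, and orient it. Put
$$H=H_1(S;\mathbb R)/\langle\text{boundary circles}\rangle\cong\mathbb R^2,\qquad Q(\alpha)=\operatorname{lk}(\alpha,\alpha^+),$$
where $\alpha^+$ is the normal push-off. A boundary circle bounds a disc in a boundary sphere, so it links nothing in the interior. Hence $Q$ is a well-defined quadratic form on $H$. It vanishes on every level circle.

Given a path, take a level circle over an edge of its cycle in $S$. The direction of that edge co-orients the circle, and hence orients it. The circle is non-separating, so its class $\kappa\in H$ is nonzero. The class does not depend on the edge, because two such circles, together with some boundary circles, cobound a subsurface.

Reversing the cycle negates $\kappa$. By (G), it therefore suffices to show that no sequence of swaps turns $\kappa$ into $-\kappa$.

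A swap affects only a slab containing two saddles. Suppose the cycle has a level circle outside the open slab. That circle keeps its label and is still non-separating, so $\kappa$ does not change.

Otherwise the swap is a ladybug swap in $S$. The old and new classes $\kappa,\kappa'$ are then represented by the two middle circles through the northwest quarter. Put the two saddles at the same height. One circle passes above the first saddle and below the second, and the other does the reverse. So they cross once, over that quarter, and meet nowhere else. Thus $\kappa,\kappa'$ is a basis of $H$, and
$$Q(s\kappa+t\kappa')=\delta\,st,\qquad\text{where }\ \delta=\operatorname{lk}(\kappa,\kappa'^+)+\operatorname{lk}(\kappa',\kappa^+).$$
The two terms of $\delta$ differ by the intersection number $\pm1$. So $\delta$ is odd, and in particular nonzero.

The number $\delta$ is the same for every ladybug swap. Any two ladybugs differ by an orientation-preserving diffeomorphism of $S^2$, which preserves right turns and linking numbers. Using the other matched pair, or the other orientation of $S$, negates both $\kappa$ and $\kappa'$ and leaves $Q$ unchanged.

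Hence the set
$$\Lambda=\{\alpha\in H\setminus0:\ \delta\,Q(\alpha)\ge0\}$$
does not depend on the swap. In the basis $\kappa,\kappa'$ it is $\{st\ge0\}\setminus0$. It has two components, which are exchanged by $-1$, and $\kappa,\kappa'$ lie in the same one.

So along any sequence of swaps, either $\kappa$ never changes or it stays in one component of $\Lambda$. In neither case does it reach $-\kappa$. ∎

### The spectrum

Let $\Omega_x$ be the set of equivalence classes of paths starting at $x$, including the path of length zero. For an arrow $a:x\to y$, put $a^*[\gamma]=[a\gamma]$.

This is a nesting, which we call the *path nesting*. Condition (N2) holds by definition. Suppose $[a\gamma]=[a'\gamma']$, where $a$ and $a'$ are both $c$-arrows. Replace $\gamma'$ by an equivalent path with the same order as $\gamma$. Lemma 3 then gives $a=a'$ and $\gamma=\gamma'$. This proves both injectivity and (N1).

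Let $K^j(L)$ be the part of $K(L)$ in quantum grading $j$, and define
$$\mathcal X^j(L)=\Sigma^{-n_-}|K^j(L)|.$$
Lemma 2(a) proves part 1 of the Theorem.

## 4. Invariance

An isotopy of the diagram does not change its cube. So consider a Reidemeister move inside a disc. Call the crossings in the disc *local* and the others *outer*.

A binary word $w$ will denote the set of generators whose local smoothings are given by $w$. If that smoothing has a circle $O$ inside the disc, $w^\pm$ denotes the subset where $O$ is labelled $\pm$. The merge and split rules give two facts.

- If passing from $w$ up to $w'$ merges $O$ into another circle, the arrows from $w'$ to $w^+$ form a bijection.
- If passing from $w$ up to $w'$ splits off $O$, the arrows from $w'^-$ to $w$ form a bijection.

Both bijections preserve all labels outside the disc. In each case, the complex on the two sets involved is the cone of an isomorphism, so it is acyclic. Lemma 2(c) lets us discard such a pair if no arrow enters it, or if no arrow leaves it.

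### The first and second moves

Let $L'$ be obtained from $L$ by adding a kink, or by a second move that adds two crossings. In the latter case, name the smoothings so that $01$ contains $O$ and $10$ is the original picture. Apply Lemma 2(c) as follows.

| Move | Discard | What remains | Change in $(n_+,n_-)$ |
|---|---|---|---|
| positive kink | $\{0^+,1\}$ | $0^-$ | $(1,0)$ |
| negative kink | $\{0,1^-\}$ | $1^+$ | $(0,1)$ |
| second move | $\{01^+,11\}$, then $\{00,01^-\}$ | $10$ | $(1,1)$ |

Erasing $O$, if it is present, identifies the remaining generators and arrows with those of $K(L)$. It also identifies the swaps, by (L), since the labels near outer crossings are unchanged.

In the last two rows the realization gains one suspension, which cancels the change in $n_-$. The quantum grading changes by $1-1$, by $-2+1+1$ and by $1-2+1$ respectively, so it is preserved. By Lemma 2(b), $\mathcal X^j(L')\simeq\mathcal X^j(L)$.

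### The third move

Let $\sigma_1,\sigma_2$ be the three-strand braid generators whose 0-smoothing is the identity. Denote their 1-smoothings by $e_1,e_2$. It suffices to treat
$$\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2,$$
with arbitrary orientations, because the mirror move follows from this one and second moves.

Write $K(\beta)$ for the cube of the diagram with the braid $\beta$ in the disc. The two sides of the move have the same $n_\pm$. We use these numbers to grade all the cubes below.

**A symmetric cube.** Index the local smoothings of both $K(\sigma_1\sigma_2)$ and $K(\sigma_2\sigma_1)$ by the pair (smoothing of $\sigma_1$, smoothing of $\sigma_2$). Over $00$, $10$ and $01$, both consist of $K(\sigma_1)$ and $K(\sigma_2)$ glued along $K(1)$. No arrow leaves this common part, so their path nestings also agree there.

Let $M$ be their union along the common part. It is a cube with a nesting, and its local pictures are
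$$00:\ 1,\qquad10:\ e_1,\qquad01:\ e_2,\qquad11:\ e_1e_2\ \text{ and }\ e_2e_1 .$$
The definition of $M$ is symmetric in $\sigma_1$ and $\sigma_2$. So it is enough to prove $|K(\sigma_1\sigma_2\sigma_1)|\simeq|M|$.

**One cancellation.** In $K(\sigma_1\sigma_2\sigma_1)$, the picture $101$ is $e_1$ together with a circle $O$. Passing to $111$ merges $O$ into a strand. Discard $\{101^+,111\}$ and call the remaining cube $R$. It consists of $101^-$ and the two faces
$$**0=K(\sigma_1\sigma_2),\qquad 0**=K(\sigma_2\sigma_1).$$

Define $\pi:R\to M$ on generators to be the inclusion on these faces, and to erase $O$ on $101^-$. It preserves the quantum grading.

Passing from $100$ or $001$ to $101$ splits off $O$. So each $x\in101^-$ has exactly one arrow $x\to x'\in100$ and exactly one arrow $x\to x''\in001$, and
$$\pi x=\pi x'=\pi x''.$$
Call these arrows *collapsed*. In every other case, $\pi$ maps the $c$-arrows out of a generator bijectively onto the corresponding arrows out of its image.

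**A nesting of $R$.** Put $\Omega_x=\Omega_{\pi x}$. Assign the identity to each collapsed arrow, and use the injections of $M$ for the other arrows. Condition (N1) is inherited from $M$. For (N2), consider a two-step path from $x$ to $z$.

- If $x\notin101^-$, the path and its swap lie in one of the two faces, where (N2) is known.
- If $x\in101^-$ and both crossings are outer, $\pi$ preserves the swap by (L).
- Otherwise, the path and its swap each consist of one collapsed arrow and one arrow mapping to the unique arrow $\pi x\to\pi z$.

By Lemma 2(b), we may realize $R$ using this nesting.

**The equivalence.** Write $t_1,t_2,t_3$ for the local cone coordinates, with an absent coordinate read as $0$. Write $t'$ for the outer coordinates. Define $\Phi:|R|\to|M|$ by
$$\Phi(t_1,t_2,t_3,t';\,x,f,p)=\big(\max(t_1,t_3),\,t_2,\,t';\ \pi x,f,p\big).$$
By the description of $\pi$ on arrows, this respects the identifications. It also preserves the filtration.

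On chains, $\Phi$ kills $101^-$, where the filtration drops. It sends every other generator $x$ to $\pm\pi x$. So it is surjective, and its kernel has a basis consisting of the generators $x\in101^-$ and one element $x'\pm x''$ for each of them.

For $x\in101^-$, the boundary $\partial x$ lies in the kernel and equals $\pm x'\pm x''$ modulo the span of $101^-$. Hence the elements $x$ and $\partial x$ also form a basis of the kernel. The kernel is therefore acyclic, and $\Phi$ is an equivalence in each quantum grading.

### The choices

Reidemeister's theorem now shows that $\mathcal X^j(L)$ is a link invariant. The construction made only two choices. One was $\varepsilon$, which is covered by Lemma 2(b). The other was to turn right rather than left.

For the latter we use an argument from [LS], inspired by Viro. Let $L'$ be obtained by reflecting $L$ in a line and switching all crossings. This rotates the link by a half turn in space, so $L'$ represents the same link and has the same $n_\pm$. Each resolution $L'_u$ is the mirror image of $L_u$. So the left-turn cube of $L$ is isomorphic to the right-turn cube of $L'$, whose spectrum is equivalent to $\mathcal X^j(L)$ in each grading $j$.

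This completes the proof of the Theorem. ∎

## 5. Agreement with the Lipshitz–Sarkar spectrum

Nothing above depends on this section. We first state the result of [LLS1] that we use.

Let $P$ be the poset of subsets of $C$, with $u\to v$ when $u\supset v$. Enlarge it by an object $*$ that receives a morphism from each nonempty subset.

Fix $j$. Let $F(u)$ be the set of generators of $K^j(L)$ over $u$, with $F(*)=\varnothing$. Let $F(u,v)$ be the set of equivalence classes of paths from $F(u)$ to $F(v)$. By Lemma 3, concatenation is a bijection
$$F(u,v)\times_{F(v)}F(v,w)\to F(u,w).$$
So $F$ is a 2-functor to the Burnside category. On the cube, it has the same vertices, edges and square bijections as the Khovanov functor of [LLS1]. These data determine such a functor up to isomorphism [LLS2, Proposition 4.3].

The *thickening* $\widehat P$ is the poset of triples $u\to v\to w$ in $P$. It has a morphism $(u,v,w)\to(u',v',w')$ when $u\to u'$, $v'\to v$ and $w\to w'$. For a functor $Y$ from the category of generators and path classes to spectra, put
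$$\widehat Y(u,v,w)=\bigvee_{a\in F(u,v)}\ \prod_{\substack{b\in F(v,w)\\ \operatorname{start}b=\operatorname{end}a}}Y(\operatorname{end}b).$$
The three kinds of morphisms act as follows.

- Changing $u$ drops an initial part of $a$.
- Changing $v$ moves a final part of $a$ to the front of $b$, and puts the basepoint in the other coordinates.
- Changing $w$ sends $(\xi_b)_b$ to $(Y(b')\xi_b)_{bb'}$.

For the constant functor $Y=\mathbb S$, this is the thickened diagram of [LLS1, §4]. By [LLS1, Theorem 3], the spectrum $\Sigma^{-n_-}\operatorname{hocolim}_{\widehat P}\widehat{\mathbb S}$ is equivalent to the spectrum $\mathcal X^j_{Kh}(L)$ defined in [LS].

**Proposition 4.** $\mathcal X^j(L)\simeq\mathcal X^j_{Kh}(L)$.

*Proof.* The path nesting gives functors $x\mapsto T'(\Omega_x)$ and $x\mapsto T(\Omega_x)$. By Lemma 1, the maps $\widehat{\mathbb S}\leftarrow\widehat{T'}\to\widehat T$ are objectwise equivalences.

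Replace each product in $\widehat T$ by the wedge inside it. This gives a subdiagram $W$, because each edge map of §2 lands in the wedge. The inclusion $W\subset\widehat T$ is an objectwise equivalence, since finite wedges and products of spectra are equivalent.

Now
$$W(u,v,w)=\bigvee_{\gamma\in F(u,w)}T(\Omega_{\operatorname{end}\gamma}).$$
So $W$ is pulled back from a diagram on the poset $A\subset P\times P$ of pairs $u\to w$. On the diagonal $P\subset A$, that diagram is $X$, with $X(*)$ a point.

Both functors $\widehat P\to A\leftarrow P$ are homotopy cofinal. To check this, fix $(u_0,w_0)\in A$. The comma poset under it in $P$ has the initial object $w_0$. The comma poset under it in $\widehat P$ is contracted by the natural zigzag
$$(u,v,w)\leftarrow(u_0,v,w)\to(u_0,u_0,w)\leftarrow(u_0,u_0,w_0).$$
Restriction along a functor with contractible comma categories preserves homotopy colimits (the dual of [BK, XI.9.2]). Hence
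$$\operatorname{hocolim}_{\widehat P}\widehat{\mathbb S}\ \simeq\ \operatorname{hocolim}_{\widehat P}W\ \simeq\ \operatorname{hocolim}_PX .$$
The last spectrum is the total cofibre of $X$, which is its iterated mapping cone $|K^j(L)|$. ∎

Thus both parts of the Theorem hold for the spectrum of [LS] as well.
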